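\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{\Large Explicit analytical solution for the kissing number and the isostatic density in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In his theory of random close packing (RCP), Zaccone \cite{Zaccone} splits the radial distribution function $g(r)$ into a continuous part and a contact peak $g_0\,g(\sigma)\,\delta(r-\sigma)$. This links the kissing number $z$ to the packing fraction $\phi$,
\begin{equation}
z=2^d\phi\;d\,g_0\,g(\sigma)/\sigma. \label{link}
\end{equation}
The constant $g_0$ is calibrated on the densest crystal, and RCP is defined by the marginal stability condition $z=2d$. Charbonneau and Morse \cite{Comment} showed that the resulting density has the wrong trend at large $d$. The Reply \cite{Reply} defended the link for $d<6$ and disclaimed high dimensions, where the kissing numbers of crystals grow rapidly.

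Here we prove the link in high dimensions, for an explicit protocol that turns an ideal gas into a packing of identical spheres in $\mathbb R^d$. No crystal, closure relation or replica ansatz is used. The result is $z=2^d\phi$ to leading order. Marginal stability is not imposed: the constraints that define the protocol cease to be solvable exactly when $z$ reaches $2d$, at $\phi=2d/2^d$.

The scale $d\,2^{-d}$ is predicted, without proof, by replica theory \cite{PZ} and by Edwards-type estimates \cite{Jin}. Dynamical mean-field theory of gradient descent \cite{MZ} gives $z\simeq2^d\phi$ in the dilute limit, but does not determine $z$ analytically beyond it. The rigorous constructions of Refs.~\cite{CJMS,Klartag} reach higher densities. The first gives no contact number, and the second, which also counts contacts against degrees of freedom, concerns lattices. To our knowledge, no relation between $z$ and $\phi$ extending up to $z=2d$ has been proved for a disordered packing protocol in high-dimensional Euclidean space.

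To state the result, set $\sigma=1$ and $\alpha=2^d\phi/(2d)$, and call $d\ln r$ the \emph{gap} of a pair at distance $r$. In the ideal gas (the Poisson process), a typical point has on average $2\alpha d\,e^c$ neighbours with gap at most $c$. We write $\E$ for the average over a typical point.

A \emph{rearrangement} is a random assignment, jointly stationary with the gas, that discards some points and moves each remaining point $x$ to $x+v_x/\sqrt d$. We require $|v_x|\le K$ for a constant $K\ge2$. It is \emph{$s$-separated} if every retained pair satisfies
\begin{equation}
n\cdot\Big(x-x'+\frac{v_x-v_{x'}}{\sqrt d}\Big)\ge e^{-s/d},\quad n=\frac{x-x'}{|x-x'|}. \label{sep}
\end{equation}
These are non-overlap constraints with frozen normals, of the kind used in each step of linear-programming jamming algorithms \cite{TJ,Calippso}. By scale invariance, their solvability depends only on $\beta=\alpha e^{-s}$. Let $Z(h)$ be the mean number of retained neighbours of a retained point whose final gap is at most $h$.

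\medskip
\noindent\textbf{Theorem.} \emph{Let $d\to\infty$ and $\delta=d^{-1/40}$.}

\emph{(i) Fix $0<\alpha<1$ and $h_0>0$. For some constant $C$ there is an $(\alpha+C\delta)$-separated rearrangement that discards a fraction $O(\delta^2)$ of the points, has $|v_x|^2=\alpha+O(\delta)$ at every retained point, leaves no gap below $-C\delta$, and satisfies}
\begin{equation}
Z(h)=2^d\phi\,e^h\,[1+O(\delta)],\qquad C\delta\le h\le h_0. \label{law}
\end{equation}

\emph{(ii) Fix $\alpha>0$, $s$, $K$ and $\omega>0$, and consider $s$-separated rearrangements that discard a fraction at most $d^{-\omega}$. If $\beta<1/e$, all of them have $\E|v_x|^2\ge q-o(1)$, where $q\in(0,1)$ solves}
\begin{equation}
q=\beta e^{q}. \label{q}
\end{equation}
\emph{If $\beta>1/e$, none exists for large $d$.}
\medskip

In (i) the retained points are the centres of a packing of diameter $e^{-C\delta/d}$ and density $\phi[1+O(\delta)]$. Equation~\eqref{law} says that $g(r)$ tends to $1$ just beyond contact and has a peak, of width $O(\delta/d)$, with weight
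\begin{equation}
z=2^d\phi\,[1+O(\delta)]. \label{z}
\end{equation}
This is Eq.~\eqref{link} with $g(\sigma)=1$ and $g_0=\sigma/d$.

For $s=\alpha$ the root of Eq.~\eqref{q} is $q=\alpha$, so by (ii) these packings have asymptotically the least possible displacement. As $\alpha$ runs over $(0,1)$, $\beta=\alpha e^{-\alpha}$ runs over the whole solvable range $(0,1/e)$. The family therefore ends at $\alpha=1$, that is, at
\begin{equation}
z=2d,\qquad \phi=2d/2^d. \label{end}
\end{equation}

The proof draws on three known ideas. One is the tree-like structure of high-dimensional fluids \cite{Frisch,TS}. Another is the analogy between jamming and the perceptron \cite{Gardner,FP}, whose convex regime can be treated by Gaussian comparison \cite{Gordon,Stojnic,TOH}. The last is that a constraint of a convex program is active when the optimum without it violates it \cite{GW}. Our task is to carry these over to the Euclidean problem, with enough control to remove every overlap.

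We call a quantity \emph{negligible} if it is smaller than every power of $1/d$, and we fix
\begin{gather*}
\eta=\delta^4=d^{-1/10},\quad A=\eta\sqrt d,\quad \varepsilon=\eta/d,\\
H=(\ln d)^{2/3},\quad M=\ln^3d,\quad D=2\alpha d\,e^H=d^{1+o(1)}.
\end{gather*}
We also write $y^-=\max(-y,0)$.

\textbf{First}, we define the protocol. Join two points by a bond $b$ if their gap $c_b$ lies in $[-\ln^2d,H]$. Give the two ends of the bond the vectors $u_{bx}=R_{bx}n$ and $u_{bx'}=-R_{bx'}n$. The lengths $R$ are independent $\chi_d$ variables, so each $u$ is a standard Gaussian vector. Put $a_{bx}=u_{bx}\cdot v_x$, $p_b=(a_{bx},a_{bx'})$ and
\[
Y_b=c_b+s+a_{bx}+a_{bx'}.
\]
Let $\Delta_b$ be the distance from $p_b$ to the convex set $Q_b$ defined by $Y_b\ge0$ and $|a_{bx}|,|a_{bx'}|\le A$. We use two bond energies,
\[
W_b^+=\frac{\Delta_b^2}{2\varepsilon},\qquad W_b^-=\max_{0\le\Lambda\le M}\big(-\Lambda Y_b-\varepsilon\Lambda^2\big).
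\]
Both are convex in $p_b$, with $1/\varepsilon$-Lipschitz gradients, and $0\le W_b^-\le W_b^+$. The total energies are $\mathcal E^\pm=\sum_x\mathcal E_x^\pm$, where
\[
\mathcal E_x^\pm=\tfrac12|v_x|^2+\frac1{2d}\sum_{b\ni x}W_b^\pm .
\]

The protocol consists of $T=\lceil d^{3/5}\rceil$ steps of accelerated projected gradient descent, starting from $v^0=w^0=0$:
\begin{align*}
v^{k+1}&=\Pi\big(w^k-\nabla\mathcal E(w^k)/L\big),\\
w^{k+1}&=v^{k+1}+\tfrac{\sqrt L-1}{\sqrt L+1}\,(v^{k+1}-v^k).
\end{align*}
Here $L=d^{23/20}$, and $\Pi$ projects each component onto the ball of radius $K$. Part (i) uses $\mathcal E^+$ and part (ii) uses $\mathcal E^-$. The output at $x$ depends only on the bonds within $T$ steps of $x$. The iteration commutes with rotating all vectors at a site by an orthogonal map, which may differ from site to site.

\textbf{Second}, we replace the gas by a finite random graph. Let $\mathcal B$ be the ball of radius $e^{H/d}$ about the origin. Consider the branching walk in which each point has a Poisson number of children, of mean $D$, placed uniformly in a translate of $\mathcal B$ centred on it. The exploration of the gas around a point can be coupled to this walk. The two agree unless two non-adjacent points of the walk differ by a vector in $\mathcal B$.

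Such a difference is a sum $S_k$ of $k\ge2$ independent uniform vectors in $\mathcal B$. For $|y|\ge0.9\,e^{H/d}$, the set $\mathcal B\cap(\mathcal B+y)$ has at most $0.9^d$ times the volume of $\mathcal B$. Hence $P(S_2\in\mathcal B)\le2\cdot0.9^d$. Since $S_2$ is symmetric and log-concave, Anderson's inequality \cite{Anderson} gives $P(y+S_k\in\mathcal B)\le P(S_2\in\mathcal B)$ for all $y$ and $k\ge2$. Up to depth $T+2$ the walk has on average $e^{O(T\ln d)}$ pairs of points. The coupling therefore fails with probability $e^{-\Omega(d)}$. The same bounds couple the explorations around two prescribed points, with gap above $H$, to two independent walks.

On the walk, apply an independent uniform rotation to the vectors at each site. Proceeding outwards from the root, one sees that all the $u_{bx}$ become independent standard Gaussians. The scalars $|v_x|$, $a_{bx}$, $|\nabla_x\mathcal E|$ and $v_x\cdot\nabla_x\mathcal E$ are unchanged.

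Now take $N=\lceil\exp(d^{7/10})\rceil$ sites. Join each pair by a Poisson set of bonds with intensity $2\alpha d\,e^c dc/(N-1)$ on $[-\ln^2d,H]$, and attach an independent standard Gaussian vector to every bond end. Around a given site, to depth $T+2$, this graph agrees with the same random tree except with probability $e^{O(T\ln d)}/N$. So the scalars above, at a typical site and its neighbours, have the same law in the gas and on the graph, up to a negligible error. The functions of them used below have polynomially bounded second moments, so their means agree as well.

Let $U_i$ be the matrix with rows $u_{bi}$. Except with negligible probability, every site of the graph has at most $2D$ bonds, and the Gaussian norm bound gives $\|U_i\|\le\sqrt{2D}+2\sqrt d$. Then $\mathcal E^\pm$ is $1$-strongly convex with $L$-Lipschitz gradient. Let $v^*$ be its minimizer subject to $|v_i|\le K$. For such functions the iteration obeys \cite[Theorem 10.42]{Beck}
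\[
\tfrac12|v^T-v^*|^2\le(1-L^{-1/2})^T\big[\mathcal E(0)-\mathcal E(v^*)+\tfrac12|v^*|^2\big].
\]
The bracket is at most $Nd^{O(1)}$, and $T/\sqrt L\ge d^{1/40}$. Thus $v^T_i-v^*_i$ is negligible in mean square, and it suffices to study $v^*$ on the graph.

\textbf{Third}, we compute the minimal energy. Attach a multiplier $\lambda_{bi}$ to each bond end, collect those at site $i$ into a vector $\lambda_i$, and define
\begin{align*}
X&=-\sum_i\big(\lambda_i\cdot U_iv_i+\gamma_i|\lambda_i||v_i|\big),\\
\tilde X&=-\sum_i\big(|v_i|\,\xi_i\cdot\lambda_i+|\lambda_i|\,\zeta_i\cdot v_i\big).
\end{align*}
All entries of $\gamma,\xi,\zeta$ are independent standard Gaussians. Given the bonds and their gaps, the covariance of $X$ minus that of $\tilde X$ equals
\[
\sum_i(\lambda_i\cdot\lambda_i'-|\lambda_i||\lambda_i'|)(v_i\cdot v_i'-|v_i||v_i'|).
\]
This is nonnegative, and it vanishes if $v=v'$ or $\lambda=\lambda'$. Gordon's comparison theorem \cite{Gordon,TOH} then gives the following, for compact index sets and any continuous $\psi(v,\lambda)$:
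\begin{align}
\min_v\max_\lambda(X+\psi)&\succeq\min_v\max_\lambda(\tilde X+\psi),\label{G1}\\
\max_\lambda\min_v(X+\psi)&\preceq\max_\lambda\min_v(\tilde X+\psi),\label{G2}
\end{align}
where $\succeq$ denotes stochastic order.

For bounded $t>0$, put $\mu=\beta e^t$ and $y_b=c_b+s+\sqrt t\,(\xi_{bi}+\xi_{bj})$. Without the cutoffs on $c_b$, the values $y_b$ at a site have intensity $2\mu d\,e^y dy$. Given $y_b$, the variables $\xi_{bi}$ and $\xi_{bj}$ are Gaussian with mean $-\sqrt t$. Writing $\langle f\rangle=d^{-1}\sum_{b\ni i}f_b$, we obtain
\begin{gather}
\langle(y^-)^2\rangle=4\mu,\qquad\langle y^-\xi_{bi}\rangle=-2\mu\sqrt t,\nonumber\\
\langle y^-(c+s)\rangle=-4\mu(1-t).\label{mom}
\end{gather}
The cutoffs change these means negligibly, because $H^2\gg\ln d$. So does truncating $y^-$ at a constant multiple of $M$.

By Bernstein's inequality, Eq.~\eqref{mom} holds at a given site to accuracy $O(\eta)$, except with probability $\exp(-d^{4/5-o(1)})$. The same is true of $|\zeta_i|/\sqrt d=1+O(\eta)$, $|\gamma_i|\le A$ and $|\xi_{bi}|\le A/10$. We may therefore assume all of these at all $N$ sites. The next two bounds hold except with negligible probability.

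For the lower bound, fix $t>0$ and $\kappa>0$, and set $B=2\kappa(\sqrt\mu-\mu\sqrt t)$. Restrict the multipliers to $\lambda_{bi}=\lambda_{bj}=\Lambda_b\in[0,M]$ with $|\lambda_i|\le C\sqrt d$, for a large constant $C$. Take
\[
\psi=dB\sum_i|v_i|-\sum_b\big[\Lambda_b(c_b+s)+\varepsilon\Lambda_b^2\big].
\]
The $\gamma$ terms in $X$ are $O(\eta d)$ per site. By the definition of $W^-$,
\[
\mathcal E^--\sum_i\big(\tfrac12|v_i|^2-B|v_i|\big)\ge\frac1d\max_\lambda(X+\psi)-O(N\eta).
\]
In $\tilde X+\psi$ choose $\Lambda_b=\min(\kappa y_b^-,M)$. Equation~\eqref{mom} gives $\xi_i\cdot\lambda_i+|\lambda_i||\zeta_i|=d[B+O(\eta)]$. Hence $\tilde X+\psi\ge Nd\,[2\kappa\mu(1-t)-O(\eta)]$ for every $v$. By Eq.~\eqref{G1}, for all $v$ simultaneously,
\begin{equation}
\mathcal E^-\ge\sum_i\big[\tfrac12|v_i|^2-B|v_i|+2\kappa\mu(1-t)-O(\eta)\big].\label{low}
\end{equation}
If $\beta<1/e$, take $t=\mu=q$ and $\kappa=1/[2(1-q)]$. Then $B=\sqrt q$ and
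\begin{equation}
\mathcal E^+\ge\mathcal E^-\ge\tfrac12\sum_i\big[(|v_i|-\sqrt q)^2+q-O(\eta)\big].\label{low2}
\end{equation}
If $\beta>1/e$, choose $t<1$ with $\mu t\ge1$. Then $B\le0$ and $\kappa$ is arbitrary, so Eq.~\eqref{low} gives $\min\mathcal E^-/N\to\infty$.

For the upper bound, let $\beta<1/e$. With $\lambda_b=(\lambda_{bi},\lambda_{bj})$ and $m_b(\lambda_b)=\min_{w\in Q_b}\lambda_b\cdot w$, we have
\[
W_b^+=\max_{\lambda_b}\big[m_b(\lambda_b)-\lambda_b\cdot p_b-\tfrac\varepsilon2|\lambda_b|^2\big].
\]
We may restrict to $|\lambda|\le e^d$, a ball that contains all the maximizers. Exchange $\min$ and $\max$ by the minimax theorem, drop the term in $\varepsilon$, and use $|\gamma_i|\le A$. This gives $d\min\mathcal E^+\le\max_\lambda\min_v(X+\psi)$ with
\[
\psi=\tfrac d2\sum_i|v_i|^2+\sum_bm_b(\lambda_b)+KA\sum_i|\lambda_i|.
\]
In $\tilde X+\psi$ choose $v_i=\sqrt t\,\zeta_i/|\zeta_i|$. Bound $m_b$ using the point of $Q_b$ with coordinates $w_{bi}=\sqrt t\,\xi_{bi}+y_b^-/2$. Then $\tilde X+\psi$ is at most
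\[
\tfrac12Ndt+\sum_i|\lambda_i|\big(|w_i-\sqrt t\,\xi_i|-\sqrt t\,|\zeta_i|+KA\big).
\]
By Eq.~\eqref{mom}, each bracket equals $\sqrt d\,[\sqrt\mu-\sqrt t+O(\eta)]$. The function $t-\beta e^t$ vanishes at $q$ with slope $1-q>0$. So all the brackets are negative for $t=q+C\eta$ with $C$ large, and Eq.~\eqref{G2} yields
\begin{equation}
\min\mathcal E^+\le N\,[q/2+O(\eta)].\label{up}
\end{equation}

For part (i) we take $s=\alpha<1$, so that $q=\alpha$. Equations~\eqref{low2} and \eqref{up} show that the minimizer of $\mathcal E^+$ satisfies
\begin{equation}
\E(|v_i|-\sqrt\alpha)^2=O(\eta),\qquad\E\sum_{b\ni i}\Delta_b^2=O(\eta).\label{conc}
\end{equation}
The second estimate uses $\sum_{b\ni i}\Delta_b^2\le4\varepsilon d\,\mathcal E_i^+$.

\textbf{Fourth}, we count the contacts. By the Mecke formula \cite{LP}, a mean over bonds can be computed by adding one independent bond $b=ij$ to the graph. Let $v^0$ and $v^1$ be the minimizers before and after this addition. Let $p^0,Y^0$ and $p^1,Y^1$ be the corresponding values on $b$.

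Given $v^0$, the two entries of $p^0$ are independent centred Gaussians with variances $|v_i^0|^2$ and $|v_j^0|^2$. So $p^0$ lies in the square $[-A,A]^2$ except with negligible probability. Up to negligible cutoff errors,
\begin{align}
\int2\alpha d\,e^cP(Y^0\le h)\,dc&=2\alpha d\;\E\,e^{h-\alpha+(|v_i^0|^2+|v_j^0|^2)/2}\nonumber\\
&=2^d\phi\,e^h\,[1+O(\delta^2)],\label{cav}
\end{align}
where the last step uses Eq.~\eqref{conc}.

Suppose that $p^0$ lies in the square. If $Y^0\ge0$, the new bond costs nothing and $v^1=v^0$. If $Y^0<0$, we claim that the point $\bar p$ of $Q_b$ nearest to $p^1$ lies on the line $Y=0$. Adding the optimality conditions for $v^0$ and $v^1$ gives
\[
(p^1-\bar p)\cdot(p^1-p^0)\le-\varepsilon d\,|v^1-v^0|^2.
\]
If $\bar p$ were off the line, it would be the nearest point of the square itself, and the left side would be nonnegative. Then $v^1=v^0$ and $\bar p=p^0\notin Q_b$, a contradiction. Hence $|Y^1|\le\sqrt2\,\Delta_b$ whenever $Y^0<0$.

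For $h\ge2\delta$, the events $Y^1\le h$ and $Y^0\le h$ can therefore differ only if $\Delta_b>\delta$. By Eq.~\eqref{conc}, a site has on average $O(\delta^2)$ such bonds. So Eq.~\eqref{cav} also gives the mean number of bonds at a site with $Y_b\le h$. Passing to $v^T$, and then to the gas, shifts $h$ by at most $\delta$. We conclude that in the gas, uniformly for $3\delta\le h\le h_0+1$,
\begin{equation}
\E\,\#\{b\ni x:Y_b\le h\}=2^d\phi\,e^h\,[1+O(\delta)].\label{count}
\end{equation}

\textbf{Furthermore}, we must turn the output $v=v^T$ into a true packing. Let $v^\perp$ denote the component orthogonal to the bond under consideration. Discard a point $x$ if any of the following occurs:

(a) $\big||v_x|^2-\alpha\big|>\delta$, or $\Delta_b>\delta$ for some $b\ni x$;

(b) $x$ has more than $2D$ bonds, or some $|R_{bx}-\sqrt d|$ exceeds $\ln d$, or $x$ has a neighbour with gap below $-\ln^2d$;

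(c) $|v_x^\perp\cdot v_{x'}^\perp|>\delta$ for some bonded $x'$;

(d) some $x'$ with gap $c>H$ has $c+\sqrt d\,n\cdot(v_x-v_{x'})\le H/2$.

Event (a) has probability $O(\delta^2)$ by Eq.~\eqref{conc}. Event (b) has negligible probability by the Poisson and Gaussian tail bounds.

For (c), work on the branching walk and rotate the whole subtree of $x'$ about the bond axis. This preserves the law of the walk, leaves $v_x$ fixed and rotates $v_{x'}^\perp$. Each bond therefore causes (c) with probability at most $2\exp[-(d-1)\delta^2/(2K^4)]$, which is negligible.

In (d) only $c\le4K\sqrt d$ can occur. For such a pair, apply the Mecke formula and couple to two independent walks. Then $v_x$ and $v_{x'}$ are isotropic, and the event has probability at most $2e^{-c^2/(32K^2)}+e^{-\Omega(d)}$. Its integral against $2\alpha d\,e^c dc$ over $H<c\le4K\sqrt d$ is negligible. The discarded fraction is thus $O(\delta^2)$.

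Consider a retained bonded pair, with initial distance $r$ and final distance $r'$. We have exactly
\[
\tfrac d2(r'^2-1)=\tfrac d2(r^2-1)+r\sqrt d\,n\cdot(v_x-v_{x'})+\tfrac12|v_x-v_{x'}|^2.
\]
The first term on the right is $c_b+o(\delta)$. Since $|a_{bx}|\le A+\delta$, condition (b) makes the second term $a_{bx}+a_{bx'}+O(\eta\ln d)$. By (a) and (c), the third is $\alpha+O(\delta+A^2/d)$. As $Y_b^2/d=O(\eta^2)$, the final gap is
\[
d\ln r'=Y_b+O(\delta),\qquad\text{with } Y_b\ge-\sqrt2\,\delta .
\]
The same estimates give Eq.~\eqref{sep} with $s=\alpha+C\delta$.

By (b) and (d), a retained pair without a bond has a projected final distance of at least $1+H/(2d)$. It therefore satisfies Eq.~\eqref{sep} and does not contribute to $Z(h)$. Discarding removes on average $O(D\delta^2)=O(d\delta)$ bonds per point. Equation~\eqref{count} now gives Eq.~\eqref{law}, which proves (i).

\textbf{Finally}, we prove (ii). Let $v$ be the output for $\mathcal E^-$, and let $v'$ be a rearrangement as in (ii), extended by zero on the discarded points. We use mass transport \cite{LP}: in a stationary average, a bond term may be moved from one end of the bond to the other. Together with convexity, this gives
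\begin{gather*}
\E\,\mathcal E_x^-(v')\ge\E\,\mathcal E_x^-(v)-\E\,\Gamma_x,\\
\Gamma_x=v_x\cdot\nabla_x\mathcal E^-(v)+K|\nabla_x\mathcal E^-(v)|.
\end{gather*}
On the graph, $\Gamma_i$ vanishes at the minimizer. By the second step, $\E\,\Gamma_x$ is therefore negligible in the gas. By the third step, $\E\,\mathcal E_x^-(v)$ is at least $q/2-o(1)$ if $\beta<1/e$, and it diverges if $\beta>1/e$.

It remains to show that the bond energy of $v'$ is $o(1)$. We use $W_b^-\le MY_b^-$ and
\[
\E\sum_{b\ni x}a_{bx}^2\le K^2\,\E\|U_x\|^2=d^{1+o(1)}.
\]
If both ends of $b$ are retained, Eq.~\eqref{sep} gives
\[
Y_b^-\le O(d^{-1}\ln^4d)+\sum_{\rm ends}\big|1-\sqrt d/R\big|\,|a|.
\]
Since $\E(1-\sqrt d/R)^2=O(1/d)$, the Cauchy--Schwarz inequality bounds the contribution of these bonds to $\E\,\mathcal E_x^-(v')$ by $d^{-1/2+o(1)}$.

The bonds with a discarded end number on average at most $d^{1-\omega/2+o(1)}$ per point. For them $Y_b^-\le\ln^2d+|s|+|a_{bx}|+|a_{bx'}|$, so they contribute at most $d^{-\omega/4+o(1)}$. Hence $\E\,\mathcal E_x^-(v')=\frac12\E|v_x'|^2+o(1)$. For $\beta<1/e$ this gives the stated bound. For $\beta>1/e$ it contradicts $|v_x'|\le K$. This completes the proof.

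The theorem has definite limits. It is asymptotic and says nothing about $d=2$ or $d=3$. Contacts are counted within a peak of width $O(\delta/d)$, which is narrower than the scale $1/d$ of the surrounding structure but is not zero. The packings are not claimed to be jammed: Eq.~\eqref{end} is the endpoint of one convex step from the ideal gas, and it is RCP only in the protocol-dependent sense $z=2d$ of Ref.~\cite{Zaccone}. Protocols that keep updating the contact normals are expected to go further. Gradient descent is estimated to reach about $4d/2^d$ \cite{MZ}, and replica theory places its threshold at $6.26\,d/2^d$ \cite{PZ}.

Within these limits, the theorem locates the failure reported in Ref.~\cite{Comment}. A link of the form \eqref{link}, combined with $z=2d$, can give the scale $d\,2^{-d}$. What has to be abandoned is the calibration on a crystal. For the packings constructed here, $g_0$ is fixed by excluded volume alone: a sphere has as many contacts as it had overlaps in the ideal gas.

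\begin{thebibliography}{99}
\bibitem{Zaccone} A. Zaccone, Phys. Rev. Lett. \textbf{128}, 028002 (2022).
\bibitem{Comment} P. Charbonneau and P. K. Morse, arXiv:2201.07629.
\bibitem{Reply} A. Zaccone, \emph{Reply to Morse and Charbonneau on ``Explicit analytical solution for random close packing in $d=2$ and $d=3$''}, arXiv preprint (January 2022).
\bibitem{PZ} G. Parisi and F. Zamponi, Rev. Mod. Phys. \textbf{82}, 789 (2010).
\bibitem{Jin} Y. Jin, P. Charbonneau, S. Meyer, C. Song, and F. Zamponi, Phys. Rev. E \textbf{82}, 051126 (2010).
\bibitem{MZ} A. Manacorda and F. Zamponi, arXiv:2201.01161.
\bibitem{CJMS} M. Campos, M. Jenssen, M. Michelen, and J. Sahasrabudhe, arXiv:2312.10026.
\bibitem{Klartag} B. Klartag, arXiv:2504.05042.
\bibitem{TJ} S. Torquato and Y. Jiao, Phys. Rev. E \textbf{82}, 061302 (2010).
\bibitem{Calippso} C. Artiaco, R. D\'iaz Hern\'andez Rojas, G. Parisi, and F. Ricci-Tersenghi, Phys. Rev. E \textbf{106}, 055310 (2022).
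\bibitem{Frisch} H. L. Frisch and J. K. Percus, Phys. Rev. E \textbf{60}, 2942 (1999).
\bibitem{TS} S. Torquato and F. H. Stillinger, Exp. Math. \textbf{15}, 307 (2006).
\bibitem{Gardner} E. Gardner, J. Phys. A \textbf{21}, 257 (1988).
\bibitem{FP} S. Franz and G. Parisi, J. Phys. A \textbf{49}, 145001 (2016).
\bibitem{Gordon} Y. Gordon, Israel J. Math. \textbf{50}, 265 (1985).
\bibitem{Stojnic} M. Stojnic, arXiv:1306.3979.
\bibitem{TOH} C. Thrampoulidis, S. Oymak, and B. Hassibi, arXiv:1408.4837.
\bibitem{GW} B. G\"artner and E. Welzl, Discrete Comput. Geom. \textbf{25}, 569 (2001).
\bibitem{Anderson} T. W. Anderson, Proc. Amer. Math. Soc. \textbf{6}, 170 (1955).
\bibitem{Beck} A. Beck, \emph{First-Order Methods in Optimization} (SIAM, 2017).
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, 2017).
\end{thebibliography}

\end{document}
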